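\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{demo}[1][Proof]{\noindent{\bf #1: }}{\hfill $\square$\medskip}
\renewenvironment{abstract}{\noindent\textbf{Abstract.} }{\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\diag}{\operatorname{diag}}

\title{A short proof of the density of high order homoclinic tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mints and Turaev recently showed that, in any dimension and in every regularity class including the analytic one, a dense subset of the Newhouse domain consists of diffeomorphisms with infinitely many homoclinic tangencies of every order. These tangencies have corank 1 and, in the presence of a bi-focus, also corank 2. We give a short proof of this theorem. It rests on an explicit formula for two disks that are mapped onto each other by a long passage near a linear saddle. Raising the order then amounts to inverting a polynomial with at most three terms. Neither the Newhouse theorem nor the earlier theory of corank-2 tangencies is used. The same formula produces paratangencies of all orders.
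\end{abstract}

\tableofcontents

\section{Introduction}

A transverse homoclinic orbit survives small perturbations, and the dynamics near it have a complete symbolic description. A homoclinic tangency is easy to destroy, but destroying it may create new ones, and Newhouse \cite{N} found open sets of diffeomorphisms in which tangencies are dense. Gonchenko, Shilnikov and Turaev \cite{GST93,GST01,GST07} discovered that on surfaces the new tangencies can have any order. This fact lies behind the genericity of superexponential growth of the number of periodic orbits \cite{K} and of universal dynamics \cite{GST07,BFP}.

Mints and Turaev \cite{MT} extended the theory to all dimensions. They also showed that near a bi-focus the tangencies can be flat in two directions at once. Their proof brings the local and global maps to normal forms, rescales the equations of the invariant manifolds, and solves the rescaled equations. It takes high orders in corank 2 from \cite{Mints}, and it needs the multidimensional Newhouse theorem to start from a single tangency.

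In this paper, we prove their main theorem (Theorems \ref{t1} and \ref{t2} below) by a direct construction that treats both coranks together. Besides the standard theory of hyperbolic sets, the only dynamical input is Sternberg's linearization theorem.

\subsection{Homoclinic tangencies}

We consider $C^r$ diffeomorphisms $(r=1,\ldots,\infty,\omega)$ of a smooth manifold $\mathcal M^d$, $d\ge2$, which is analytic if $r=\omega$. As in \cite{GST07,Mints}, distances between maps are measured on compact parts of $\mathcal M^d$, and for $r=\omega$ on a fixed small complex neighborhood of such a part.

\textbf{Corank and order.} Let submanifolds $\mathcal W_1,\mathcal W_2$ of complementary dimensions meet at $M$. Write $\mathcal W_1$ as $\{y=0\}$ and let $H=y|_{\mathcal W_2}$. The \textit{corank} of the tangency is $c=\dim\ker DH(M)$. Take coordinates $(t,v)$ on $\mathcal W_2$, centered at $M$, whose $t$-plane is tangent to this kernel. Split $H=(H_1,H_2)$ linearly so that $H_1\in\R^c$ and $DH_1(M)=0$, and solve $H_2=0$ for $v=v(t)$. The tangency has \textit{order} $n$ if the Taylor series of the \textit{splitting function} $F(t)=H_1(t,v(t))$ begins in degree $n+1$. It is \textit{quadratic} if $n=1$. These notions do not depend on the choices made, see \cite[Section 3.1]{MT}.

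\textbf{Periodic orbits and basic sets.} The \textit{leading} multipliers of a saddle periodic orbit $L$ are those closest to the unit circle from inside and from outside. We denote their absolute values by $\lambda<1$ and $\gamma>1$. The orbit is a \textit{bi-focus} if on each side they form one non-real conjugate pair. A \textit{basic set} is a compact, transitive, locally maximal hyperbolic set. As in \cite{MT}, all basic sets are zero-dimensional and of saddle type. Their continuations are denoted by the same letters.

\textbf{Main results.}
\begin{theorem}\label{t1}
Let $\Omega$ be a basic set of a $C^r$ diffeomorphism $f$ $(r=1,\ldots,\infty,\omega)$, possibly a single periodic orbit. Suppose that $W^s(\Omega)$ and $W^u(\Omega)$ have a tangency. Then every $C^r$ neighborhood of $f$ contains a diffeomorphism, of class at least $C^\infty$, with the following property. For every $n\in\mathbb N$ and all periodic orbits $\mathcal O_1,\mathcal O_2\subset\Omega$, the manifolds $W^s(\mathcal O_1)$ and $W^u(\mathcal O_2)$ have infinitely many orbits of corank-1 tangency of order $n$. If $\Omega$ contains a bi-focus, they also have infinitely many orbits of corank-2 tangency of order $n$.
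\end{theorem}

The case $\Omega=L$ gives Theorems 1--3 of \cite{MT}.

\textbf{Wild basic sets.} A basic set is \textit{wild} if its stable and unstable manifolds have a tangency that is robust under perturbations. Let $\mathcal N(L,\Lambda)$ be an open set of diffeomorphisms for which a basic set $\Lambda$ is wild and homoclinically related to $L$. The next statement is Theorem 4 of \cite{MT}.

\begin{theorem}\label{t2}
For any basic set $\Omega\supseteq\Lambda$, the following property is dense in $\mathcal N(L,\Lambda)$. For every $n\in\mathbb N$ and all periodic orbits $\mathcal O_1,\mathcal O_2\subset\Omega$, the manifolds $W^s(\mathcal O_1)$ and $W^u(\mathcal O_2)$ have infinitely many orbits of tangency of order $n$ and corank 1, and also of order $n$ and corank 2 if $L$ is a bi-focus.
\end{theorem}

Indeed, $\Omega$ and $L$ are homoclinically related, so they lie in a common basic set. This set contains $\Lambda$, hence has a tangency, and Theorem \ref{t1} applies to it.

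\subsection{Paratangencies}

Let a family $(f_\zeta)$ have a corank-1 tangency of order $n$ at $\zeta=0$, with splitting function $F(t,\zeta)$. Let $t(\zeta)$ solve $\partial_t^nF=0$, and put $F_i(\zeta)=\partial_t^iF(t(\zeta),\zeta)$. The tangency persists exactly where $F_0=\dots=F_{n-1}=0$. The family has a \textit{paratangency of order $m$} with this bifurcation set if the Taylor series of each of $F_0,\dots,F_{n-1}$ begins in degree $m+1$. Our method also gives Theorem 5 of \cite{MT}.

\begin{theorem}\label{t3}
Let $\ell,m,n\in\mathbb N$ and $r=2,\ldots,\infty,\omega$. Let $(f_\zeta)$ be an $\ell$-parameter $C^r$ family such that $f_0$ is a limit of diffeomorphisms with a homoclinic tangency to $L$. Then $(f_\zeta)$ is a $C^r$ limit of families that have a paratangency of order $m$ with the bifurcation set of a corank-1 homoclinic tangency of order $n$.
\end{theorem}

We do not revisit the applications to universal dynamics given in \cite{MT}.

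\subsection{The method and earlier work}

Let the saddle be linear, $T(x,y)=(Ax,By)$. Take parametrized disks $u=(u_x,u_y)$ in $W^u(L)$ and $s=(s_x,s_y)$ in $W^s(L)$. For every change of parameter $\phi$,
\begin{equation}\label{identity}
T^k\big(u_x,\;B^{-k}s_y\circ\phi\big)=\big(A^ku_x\circ\phi^{-1},\;s_y\big)\circ\phi .
\end{equation}
Finite jets of invariant manifolds at different homoclinic orbits can be perturbed independently. So, if the jets of the two disks in \eqref{identity} are close to those of $u$ and $s$, a small perturbation makes $W^u(L)$ and $W^s(L)$ tangent along a disk. Thus the new tangency is written down explicitly, and one only has to choose $\phi$. A diagonal matrix creates corank 2, and a rescaled polynomial raises the order.

This formula and the choices of $\phi$ are our contribution; the overall plan is inherited. Joining two tangencies by a passage near the saddle, and multiplying tangencies by varying $\ln\lambda/\ln\gamma$, are ideas of \cite{GST93,GST01,GST07}. On surfaces, linearizing charts were used for this problem by Kaloshin \cite{K} and, in a recent simplified version of the rescaling argument, by Berger \cite{B26}. Removing one monomial at a time with the help of the rotation at a focus comes from \cite{Mints}. Obtaining corank 2 from two corank-1 tangencies by tuning both rotation angles comes from \cite{MT}, as does the induction over monomials in $\zeta$. The passage from smooth to analytic perturbations by the heat kernel goes back to Broer and Tangerman \cite{BT}.

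\section{Local and global maps}

Until the proof of Theorem \ref{t1}, we assume $r=\infty$ or $r=\omega$. We fix a periodic orbit $L\subset\Omega$, a bi-focus if there is one, and a point $O\in L$.

We use the inclination lemma and the following standard facts \cite{HPS,PT,B16}. For a periodic orbit $\mathcal O\subset\Omega$, the sets $W^s(\mathcal O)\cap\Omega$ and $W^u(\mathcal O)\cap\Omega$ are dense in $\Omega$. Compact pieces of $W^s(p)$ and $W^u(p)$ depend continuously in $C^\infty$ on $p\in\Omega$ and on $f$, and they depend smoothly on the parameters of a smooth family.

\subsection{Local map}

\begin{proposition}[Sternberg's theorem with parameters \cite{S,IY}]\label{sternberg}
Consider a finite-parameter $C^\infty$ family of local diffeomorphisms with a hyperbolic fixed point. Suppose that, at the zero parameter, no multiplier is a product of two or more multipliers (repetitions allowed). Then, for every finite $N$ and all small parameters, there are charts near the fixed point, jointly $C^N$ in the point and the parameters, which conjugate the maps to their derivatives at the fixed point.
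\end{proposition}

Take coordinates $(x,y)\in E^s\times E^u=\R^{d_s}\times\R^{d_u}$ at $O$ in which the derivative of the period map is $T=\diag(A,B)$, with $A$ and $B^{-1}$ contracting. We call $L$ \textit{generic} if its multipliers are simple and the logarithms of their absolute values, with each conjugate pair counted once, are rationally independent. Then Proposition \ref{sternberg} applies. We put $A,B$ in real Jordan form and scale the linearizing chart so that it contains $\{|x|\le1,|y|\le1\}$. An orbit segment of $T$ with both ends in this set stays in it, so it is an orbit segment of the period map.

For generic $L$, each leading subspace is a line or a plane. Let $P_s,P_u$ be the spectral projections onto them. Let $R_s,R_u$ be any rotations of these subspaces (the identity on a line). Then there are $T_k=\diag(A_k,B_k)\to T$ such that, along even $k$,
\begin{equation}\label{spin}
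\lambda^{-k}A_k^k\to R_sP_s,\qquad \gamma^kB_k^{-k}\to R_uP_u .
\end{equation}
It suffices to change the arguments of the non-real leading multipliers by at most $\pi/k$.

\subsection{Global map}

A \textit{connecting orbit} is an orbit in $\big(W^s(\Omega)\cap W^u(\Omega)\big)\setminus\Omega$. Every orbit of tangency is connecting. Take two of its points, $M^-$ and a later one $M^+$. Choose a chart near $M^-=(0,y^-)$ in which the unstable manifold is $\{x=0\}$, and a chart near $M^+=(x^+,0)$ in which the stable manifold is $\{y=0\}$. The \textit{global map} $G=(G_x,G_y)$ is the iterate of $f$ that takes $M^-$ to $M^+$, written in these charts.

The corank and the order are read from $H(y)=G_y(0,y)$, so they are determined by a finite jet of $G$. A jet always includes its source and target points.

\subsection{Contact along a disk}

Let $t\in\R^c$ and $\m=(t_1,\dots,t_c)\subset\R[t]$. A \textit{disk} is a germ of an immersion of $(\R^c,0)$. Let $I$ be an ideal generated by monomials, with $\m^{N+1}\subset I\subset\m^2$. Congruences and limits modulo $I$ refer to the Taylor coefficients of the finitely many monomials outside $I$.

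\begin{definition}
A homoclinic orbit of $L$ has contact $I$ if, at one of its points, there are disks in $W^u(L)$ and in $W^s(L)$ that are congruent modulo $I$.
\end{definition}

This property depends only on the $N$-jet of $G$. It holds if and only if $G\{x=0\}$ contains a disk $u$ with $u_y\equiv0$, and also if and only if $G^{-1}\{y=0\}$ contains a disk $s$ with $s_x\equiv0$. Contact $\m^2$ means that the corank is at least $c$.

\section{Perturbations of tangencies}

\subsection{Independent variation of jets}

\begin{lemma}\label{free}
Let $\Gamma_1,\dots,\Gamma_h$ be different connecting orbits and let $N\ge3$. Their global maps $G_i$ can be chosen so that every collection $(A',B',J_1,\dots,J_h)$ close to $(A,B,j^NG_1,\dots,j^NG_h)$ is realized by a $C^r$ diffeomorphism $g$. That is, the period map of $g$ has derivative $\diag(A',B')$, and $J_i$ is an $N$-jet of the corresponding iterate of $g$, in charts that straighten the continuations of the same invariant manifolds.

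The map $g$ (in $C^r$) and the charts (in $C^{N+1}$) depend continuously on the collection, and $g=f$ for the original one. If $L$ is generic, one linearizing chart can serve at both ends of all those $\Gamma_i$ that are homoclinic to $L$.
\end{lemma}

\begin{demo}
\textit{Step 1: $r=\infty$.} Choose $z_i\in\Gamma_i$ and small disjoint closed balls $V_0,V_1,\dots,V_h$ around $O,z_1,\dots,z_h$. For $i\ge1$, we require that $V_i$ meet $\Omega\cup\Gamma_1\cup\dots\cup\Gamma_h$ only at $z_i$. Take smooth vector fields $Z_j$, each supported in one of the balls, that span the linear fields near $O$ and the polynomial fields of degree at most $N$ near each $z_i$. Put
$$f_\varepsilon=\exp\Big(\sum\varepsilon_jZ_j\Big)\circ f,\qquad \varepsilon=(\varepsilon^0,\varepsilon^1,\dots,\varepsilon^h),$$
where $\varepsilon^i$ collects the parameters that belong to $V_i$.

Take $M_i^-$ before $z_i$ and $M_i^+$ after it. The period map near $O$, the unstable manifold near $M_i^-$ and the stable manifold near $M_i^+$ depend on $\varepsilon^0$ only. Hence the charts can be taken to depend on $\varepsilon^0$ only. Straightening charts are obtained by subtracting the functions whose graphs are the invariant manifolds. Linearizing charts are given by Proposition \ref{sternberg}; in that case we take $M_i^\pm$ on the local invariant manifolds of $O$.

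Let $T_\varepsilon$ be the derivative of the period map. The $C^1$ map
\begin{equation}\label{submersion}
(\varepsilon,p_1,\dots,p_h)\mapsto\big(T_\varepsilon,\,j^N_{p_1}G_{1,\varepsilon},\dots,j^N_{p_h}G_{h,\varepsilon}\big)
\end{equation}
is a submersion at $(0,M_1^-,\dots,M_h^-)$. Indeed, $T_\varepsilon=e^{\varepsilon^0}T$, where $\varepsilon^0$ is viewed as a matrix. At $\varepsilon^0=0$, the map $G_{i,\varepsilon}$ is $\exp(\sum\varepsilon^i_jZ_j)$ composed on both sides with fixed diffeomorphisms. So the derivative of \eqref{submersion} is block triangular with surjective diagonal blocks. A local right inverse, restricted to block-diagonal matrices, proves the lemma.

\textit{Step 2: $r=\omega$.} Embed $\mathcal M^d$ as a closed analytic submanifold of $\R^D$ \cite{G}, and extend each $Z_j$ to a smooth compactly supported field on $\R^D$. With $\Pi_z$ the orthogonal projection onto $\mathcal T_z\mathcal M^d$, put
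$$Z_j^\tau(z)=\Pi_z\int_{\R^D}Z_j(z+\tau z')\,e^{-\pi|z'|^2}dz',\qquad f_{\varepsilon,\tau}=\exp\Big(\sum\varepsilon_jZ_j^\tau\Big)\circ f .$$
This family is $C^\infty$ in all variables, $f_{0,\tau}=f$, and $f_{\varepsilon,0}=f_\varepsilon$. For $\tau\ne0$ the integral is an entire function of $z$, bounded on $\R^D$. So, for fixed $\tau\neq0$, the $f_{\varepsilon,\tau}$ are analytic diffeomorphisms that depend continuously on small $\varepsilon$, on a complex neighborhood determined by $f$ and the embedding.

We choose the charts jointly $C^{N+1}$ in $(z,\varepsilon,\tau)$, and depending only on $\varepsilon^0$ when $\tau=0$. For straightening charts this is automatic. For linearizing charts, note that a field $Z_j$ supported in $V_1\cup\dots\cup V_h$ vanishes near $L$. Hence $Z_j^\tau$ equals $\tau$ times a smooth family of fields there. The period map near $O$ is therefore a smooth function of $(\varepsilon^0,\tau\varepsilon^1,\dots,\tau\varepsilon^h,\tau)$, and we apply Proposition \ref{sternberg} with these quantities as the parameters.

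By Step 1, the map \eqref{submersion} is a submersion for $\tau=0$. It remains one for a small $\tau\ne0$, which we fix.
\end{demo}

From now on, a finite set of connecting orbits is declared \textit{protected}, and the other connecting orbits are \textit{free}. A \textit{perturbation} is a finite sequence of arbitrarily small changes given by Lemma \ref{free}, in which the protected orbits are among the $\Gamma_i$ and their jets are not changed. We take $N$ as large as needed. To replace $G_i$ by a nearby map means to realize the $N$-jet of that map.

Protected orbits thus keep their coranks, orders and contacts. They also stay away from a neighborhood of any given point of a free orbit. All the orbits constructed below pass near such points, so they are free.

\subsection{Exact order and change of periodic orbits}

\begin{lemma}\label{exact}
A free orbit with contact $\m^{n+1}$, $t\in\R^c$, can be perturbed into a tangency of corank $c$ and order $n$.
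\end{lemma}

\begin{demo}
Take coordinates $(t,v)$ on $\{x=0\}$ in which the disk is $\{v=0\}$, so that $H(t,0)=O(|t|^{n+1})$. Add to $H$ a small linear function of $v$ that makes $\partial_vH$ injective. Then the corank is $c$, $v(t)=O(|t|^{n+1})$, and $F(t)=H_1(t,0)+O(|t|^{n+2})$. A small term of degree $n+1$ added to $H_1$ makes the order equal to $n$.
\end{demo}

\begin{lemma}\label{transfer}
Let $\Gamma$ be a free connecting orbit and let $\mathcal O_1,\mathcal O_2\subset\Omega$ be periodic orbits. A perturbation creates a free orbit in $W^s(\mathcal O_1)\cap W^u(\mathcal O_2)$ whose global map has the same $N$-jet as that of $\Gamma$.
\end{lemma}

\begin{demo}
Let the jet $J$ run over a small closed ball centered at $j^NG$. For the diffeomorphism that realizes $J$, the manifolds $W^u(\mathcal O_2)$ and $W^s(\mathcal O_1)$ contain graphs $x=X_i(y)$ near $M^-$ and $y=Y_i(x)$ near $M^+$. These depend continuously on $J$ and tend to zero in $C^{N+1}$ as $i\to\infty$, uniformly in $J$. Straightening the graphs turns $J$ into a jet $\Theta_i(J)$, where the continuous maps $\Theta_i$ tend uniformly to the identity. By Brouwer's theorem, the equation $\Theta_i(J)=j^NG$ has a solution for large $i$.
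\end{demo}

\section{Homoclinic tangencies of all orders}

Generic matrices are dense, so a perturbation makes $L$ generic without changing any jets. We do this at the start of each lemma of this section and work in the linearizing chart. Homoclinic orbits are those of $L$.

\subsection{Joining two homoclinic orbits}

Let $\Gamma_1,\Gamma_2$ be different free homoclinic orbits. Denote by $U=G_1\{x=0\}$ the germ of $W^u(L)$ at $M_1^+$, and by $S=G_2^{-1}\{y=0\}$ the germ of $W^s(L)$ at $M_2^-$. Their tangent spaces at these points are $\mathcal TU$ and $\mathcal TS$.

\begin{lemma}\label{join}
Let $u$ and $s$ be disks in $U$ and $S$. Suppose there are $T_k=\diag(A_k,B_k)\to T$ and germs of diffeomorphisms $\phi_k$ of $(\R^c,0)$ that preserve $I$, such that, along a sequence $k\to\infty$,
\begin{equation}\label{limits}
B_k^{-k}s_y\circ\phi_k\to u_y,\qquad A_k^ku_x\circ\phi_k^{-1}\to s_x \pmod I .
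\end{equation}
Then a perturbation creates a free homoclinic orbit with contact $I$.
\end{lemma}

\begin{demo}
Put $u_k=(u_x,B_k^{-k}s_y\circ\phi_k)$ and $s_k=(A_k^ku_x\circ\phi_k^{-1},s_y)$. By \eqref{limits}, $u_k-u\equiv\delta_k$ for some polynomials $\delta_k\to0$. Let $\pi$ be a left inverse of the immersion $u$. Then $\chi_k=\mathrm{id}+\delta_k\circ\pi$ tends to the identity, and $\chi_k\circ u\equiv u_k$. In the same way we get $\tilde\chi_k\to\mathrm{id}$ with $\tilde\chi_k\circ s\equiv s_k$.

Replace $T,G_1,G_2$ by $T_k,\ \chi_k\circ G_1,\ G_2\circ\tilde\chi_k^{-1}$. Now $W^u(L)$ contains a disk congruent to $u_k$, and $W^s(L)$ contains a disk congruent to $s_k$. By \eqref{identity}, $T_k^ku_k=s_k\circ\phi_k$. Since $\phi_k$ preserves $I$, the orbit of $s_k(0)$ has contact $I$.
\end{demo}

\subsection{Corank-2 homoclinic tangencies}

\begin{lemma}\label{corank}
Let $L$ be a bi-focus. Two free homoclinic tangencies can be perturbed into a free homoclinic tangency of corank at least 2.
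\end{lemma}

\begin{demo}
We may assume that both have corank 1. Take non-zero vectors $(\xi,0)\in\mathcal TU$ and $(0,\eta)\in\mathcal TS$. Composing $G_1$ and $G_2$ with block-diagonal affine maps close to the identity, we arrange that $P_s\xi\neq0$ and $P_u\eta\ne0$.

The projection of $\mathcal TU$ to $E^u$ is a hyperplane, so it meets the leading plane non-trivially. Hence there is $(x_0,\ba)\in\mathcal TU$ with $\ba$ leading and $|\ba|=|P_u\eta|$. Likewise, there is $(\bb,y_0)\in\mathcal TS$ with $\bb$ leading and $|\bb|=|P_s\xi|$. By \eqref{spin}, we can choose $T_k$ so that $\gamma^kB_k^{-k}\eta\to\ba$ and $\lambda^{-k}A_k^k\xi\to\bb$. Then \eqref{limits} holds modulo $\m^2$ for
$$u\equiv M_1^++t_1(\xi,0)+t_2(x_0,\ba),\quad s\equiv M_2^-+t_1(\bb,y_0)+t_2(0,\eta),\quad \phi_k=(\lambda^kt_1,\gamma^kt_2).$$
Lemma \ref{join} completes the proof.
\end{demo}

\subsection{Raising the order}

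\begin{lemma}\label{order}
Let $c=1$, or let $c=2$ and $L$ be a bi-focus. Let $\m^{p+1}\subset I'\subset I\subset\m^p$ with $p\ge2$, where $I=I'\oplus\R e$ for a monomial $e$ of degree $p$. Two free orbits with contact $I$ can be perturbed into a free orbit with contact $I'$.
\end{lemma}

\begin{demo}
\textit{Step 1.} There are disks $u$ in $U$ and $s$ in $S$, and vectors $\ba\in E^u$, $\bb\in E^s$, such that
\begin{equation}\label{obstruction}
u_y\equiv e\,\ba,\qquad s_x\equiv e\,\bb\pmod{I'}.
\end{equation}
The vectors $\xi=\partial_{t_1}u_x(0)$ and $\eta=\partial_{t_1}s_y(0)$ are non-zero. As in Lemma \ref{corank}, we arrange that $P_s\xi\ne0$ and $P_u\eta\neq0$.

Next we make $\ba$ leading. Take coordinates $(t,v)$ on $U$, $v\in\R^{d_u-c}$, in which the disk is $\{v=0\}$. Perturb $U$ by adding a small generic linear function of $v$ to its $y$-coordinate; the disk does not move. The leading unstable subspace has dimension at least $c$, so together with the projection of $\mathcal TU$ it now spans $E^u$. Thus $\ba-w_y$ is leading for some $w\in\mathcal TU$. Since $e\m\subset I'$, the germ $u-ew$ is congruent modulo $I'$ to a disk in $U$, which we take as the new $u$. In the same way we make $\bb$ leading.

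If $\ba=0$ or $\bb=0$, one of the two orbits already has contact $I'$. Otherwise, \eqref{spin} gives $T_k$ and non-zero numbers $a,b$ such that
\begin{equation}\label{align}
a\,\gamma^kB_k^{-k}\eta\to\ba,\qquad b\,\lambda^{-k}A_k^k\xi\to\bb .
\end{equation}
If at least one leading subspace is a plane, we choose the rotation so that $ab<0$.

\textit{Step 2.} Let $\be_1$ be the first basis vector of $\R^c$. We need a polynomial map $\Phi$, with $\Phi(0)=0$ and a non-zero scalar linear part, such that the terms of degree $p$ in $\Phi$ and $\Phi^{-1}$ are $ae\,\be_1$ and $be\,\be_1$. If $p$ is even or $ab<0$, take
\begin{equation}\label{Phi}
\Phi(t)=\alpha t+ae\,\be_1,\qquad \alpha^{p+1}=-a/b .
\end{equation}
Indeed, $\Phi^{-1}(t)\equiv t/\alpha-a\alpha^{-p-1}e\,\be_1$ modulo $\m^{p+1}$. In the remaining case, $c=1$ and $p=2q-1$ with $q\geq2$. Take
$$\Phi(t)=\alpha t+\beta t^q+at^p,\qquad \alpha=\pm1,\qquad \alpha q\beta^2=a+b .$$
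The coefficient of $t^p$ in $\Phi^{-1}$ is $\alpha q\beta^2-a=b$.

\textit{Step 3.} Put
$$\phi_k(t)=\sigma\,\Phi(t/\rho),\qquad \rho=(\lambda\gamma^{-p})^{k/(p^2-1)},\qquad \sigma=(\lambda^p\gamma^{-1})^{k/(p^2-1)} .$$
Then $\rho,\sigma\to0$, $\gamma^{-k}\sigma=\rho^p$ and $\lambda^k\rho=\sigma^p$. The map $\phi_k$ preserves $I'$, because its linear part is scalar. We have
$$\gamma^{-k}\big(s_y\circ\phi_k-s_y(0)\big)=\rho^p\,\Psi_k(t/\rho),\qquad \Psi_k=\frac{s_y(\sigma\Phi)-s_y(0)}{\sigma}.$$
The $p$-jet of $\Psi_k$ differs from that of $Ds_y(0)\Phi$ by $O(\sigma)$, and its terms of degree $i$ get multiplied by $\rho^{p-i}$. So only the degree $p$ survives in the limit. The same computation applies to $\phi_k^{-1}(t)=\rho\,\Phi^{-1}(t/\sigma)$. Modulo $\m^{p+1}$, and up to errors that are exponentially small in $k$, we obtain
\begin{equation}\label{top}
\gamma^{-k}s_y\circ\phi_k\equiv ae\,\eta,\qquad \lambda^ku_x\circ\phi_k^{-1}\equiv be\,\xi .
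\end{equation}
Multiply these by the bounded matrices $\gamma^kB_k^{-k}$ and $\lambda^{-k}A_k^k$, respectively. By \eqref{obstruction} and \eqref{align}, we get \eqref{limits} modulo $I'$, and Lemma \ref{join} applies.
\end{demo}

\subsection{Doubling a tangency}

The following lemma takes the place of the Newhouse theorem.

\begin{lemma}\label{double}
A free homoclinic tangency can be perturbed into two different free orbits of homoclinic tangency.
\end{lemma}

\begin{demo}
By Lemma \ref{exact}, we may assume that the tangency $\Gamma_1$ is quadratic and of corank 1. Let the covector $l_u$ annihilate the image of $DH(y_1^-)$, and choose $\nu\in E^u$ with $l_u(\nu)=1$. Since the tangency is quadratic, the Implicit Function Theorem applies to the system
$$\widetilde H(y)=\Delta\,\nu,\qquad \det D\widetilde H(y)=0$$
with unknowns $(y,\Delta)$ near $(y_1^-,0)$, for $\widetilde H$ that is $C^2$-close to $H$. It defines a $C^1$ functional $\Delta(\widetilde H)$, whose derivative at $H$ is $\dot H\mapsto l_u(\dot H(y_1^-))$. The equality $\Delta=0$ gives a tangency. Replacing $G_1$ by $G_1+(0,\mu\nu)$ gives $\Delta=\mu$.

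\textit{Step 1: a tangency together with a second homoclinic orbit.} Consider the family just described, with $T$ fixed. Choose the sign of $\nu$ so that for $\mu>0$ the tangency splits into two transverse intersections. Let $U_\mu\subset W^u(L)$ and $S_\mu\subset W^s(L)$ be small closed pieces near $M_1^+$ and $M_1^-$, depending continuously on $\mu$. For a small $\mu_0>0$ and all $\mu\in[0,\mu_0]$, the boundary of $U_\mu$ misses $\{y=0\}$ and the boundary of $S_\mu$ misses $\{x=0\}$. Hence, for large $k$, the sets $T^kU_\mu$ and $S_\mu$ can meet only at interior points of both. By the inclination lemma, they do meet for $\mu=\mu_0$.

Let $\mu^*$ be the least $\mu\in[0,\mu_0]$ for which they meet. The resulting homoclinic orbit passes near $M_1^+$ twice. So it differs from $\Gamma_1$ and from the two orbits into which $\Gamma_1$ splits. If $\mu^*=0$, it coexists with the tangency $\Gamma_1$. If $\mu^*>0$, it is itself a tangency, by the minimality of $\mu^*$, and it coexists with two transverse orbits.

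In either case we have a free tangency and another free homoclinic orbit. Call them $\Gamma_1$ and $\Gamma_2$. If $\Gamma_2$ is a tangency, we are done. So let $\Gamma_2$ be transverse. We again make $\Gamma_1$ quadratic of corank 1, and keep the above notation for it.

\textit{Step 2: two tangencies.} The covector $l_s=l_u\circ\partial_xG_{1,y}(M_1^-)$ is non-zero, because $DG_1$ is invertible. Composing $G_1$ on both sides with block-diagonal affine maps close to the identity, we make $l_s$ and $l_u$ non-zero on the leading subspaces. Shifting the source and the target of $G_2$, we then get
$$a=l_s(P_sx_2^+)\ne0,\qquad b=l_u(P_uy_2^-)\neq0 .$$

Take a large even $i$, and the even $j$ with $1\le\lambda^i\gamma^j<\gamma^2$. Let $A_i,B_j$ be given by \eqref{spin} with trivial rotations. For $(\mu,\theta)$ in a compact subset of $\R\times(0,\infty)$, replace $G_1,A,B$ by
$$G_1+(0,\mu\lambda^i\nu),\qquad A'=A_i,\qquad B'=(\theta\lambda^i\gamma^j)^{-1/j}B_j .$$
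This perturbation tends to zero as $i\to\infty$. Moreover, $\lambda^{-i}(A')^i\to P_s$ and $\lambda^{-i}(B')^{-j}\to\theta P_u$.

Near $M_2^+$, the manifold $W^u(L)$ is a graph $x=X(y)$ with $X(0)=x_2^+$. Near $M_2^-$, the manifold $W^s(L)$ is a graph $y=Y(x)$ with $Y(0)=y_2^-$. Iterate the first graph $i$ times forward and the second $j$ times backward. We obtain the graphs of
\begin{align*}
X_1(y)&=(A')^iX\big((B')^{-i}y\big)=\lambda^i\big(P_sx_2^++o(1)\big),\\
Y_1(x)&=(B')^{-j}Y\big((A')^jx\big)=\lambda^i\big(\theta P_uy_2^-+o(1)\big),
\end{align*}
where $o(1)$ is understood in $C^2$. Put also $X_0=0$ and $Y_0=0$. For $\delta,\delta'\in\{0,1\}$, the intersections of $G_1(\operatorname{graph}X_\delta)$ with $\operatorname{graph}Y_{\delta'}$ are homoclinic points. They are the zeros of
$$H_{\delta\delta'}(y)=G_{1,y}(X_\delta(y),y)-Y_{\delta'}\big(G_{1,x}(X_\delta(y),y)\big).$$
Since $\Delta(H_{00})=\mu\lambda^i$, the formula for the derivative of $\Delta$ gives
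$$\lambda^{-i}\Delta(H_{\delta\delta'})\to\mu+\delta a-\delta'b\theta\qquad\text{uniformly in }(\mu,\theta).$$

If $ab>0$, we solve $\Delta(H_{00})=\Delta(H_{11})=0$. If $ab<0$, we solve $\Delta(H_{10})=\Delta(H_{01})=0$. In both cases the limit system is linear and non-degenerate, and its solution has $\theta=|a/b|>0$. By Brouwer's theorem, the actual system has a solution for large $i$. The two orbits of tangency are different, because one leaves $L$ along $\Gamma_1$ and the other along $\Gamma_2$.
\end{demo}

\subsection{Infinitely many tangencies}

\begin{demo}[Proof of Theorem \ref{t1}]
\textit{Step 1.} Suppose that $r$ is finite. Let $z$ be a point of tangency, and let $V$ be a small ball around $z$ that contains no other point of its orbit or of $\Omega$. For a $C^\infty$ approximation $\tilde f$ of $f$, the continuations of the two manifolds contain points close to $z$ with close tangent lines. Some $\chi$, supported in $V$ and $C^\infty$-close to the identity, takes the unstable point and line to the stable ones. Then $\chi\circ\tilde f$ has a tangency. So we may assume that $r=\infty$ or $r=\omega$. By Lemma \ref{transfer}, we may also assume that the tangency is homoclinic to $L$.

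\textit{Step 2.} Call an ideal $I$ \textit{attainable} if, whatever the protected orbits are, a free homoclinic tangency can always be perturbed into a free orbit with contact $I$. In that case one can also obtain two such orbits. To do so, double the tangency by Lemma \ref{double}, and convert each of the two copies in turn while protecting the other.

For $c=1$, the ideal $\m^2$ is trivially attainable. For $c=2$ and a bi-focus, it is attainable by Lemmas \ref{double} and \ref{corank}. By Lemma \ref{order}, attainability passes from $I$ to $I'$. Removing monomials one by one, in order of increasing degree, we see that every $\m^{n+1}$ is attainable.

\textit{Step 3.} List all the quadruples $(\mathcal O_1,\mathcal O_2,c,n)$ required by the theorem, each infinitely many times. Suppose that $f_{i-1}$ has protected tangencies for the first $i-1$ entries, and one free homoclinic tangency. Double the latter, and protect one copy for the moment. By Step 2 and Lemmas \ref{exact} and \ref{transfer}, the other copy can be perturbed into a tangency $\Gamma_i$ of the type prescribed by the $i$-th entry. Protect $\Gamma_i$ and release the spare copy. This defines $f_i$.

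\textit{Step 4.} We take the successive perturbations so small that $f_i$ converges to a diffeomorphism $g$ in the given neighborhood of $f$. For $r=\omega$, the convergence is uniform on a complex neighborhood. If $\mathcal M^d$ is not compact, we control $f_i^{\pm1}$ in this way on the first $i$ sets of a compact exhaustion.

Near a given tangency of corank $c$ and order $n$, having the same corank and order is a closed condition on the jet of $H$: it says that $H$ and the $n$-jet of $F$ vanish at the point. Therefore, if the perturbations decrease fast enough, the continuations of each $\Gamma_i$ converge to a tangency of $g$ with the same corank and order, and different orbits remain different.
\end{demo}

\section{Paratangencies of all orders}

\begin{demo}[Proof of Theorem \ref{t3}]
By Step 1 of the previous proof, we may assume that the family is $C^\infty$ or analytic, and that a diffeomorphism $g$ of the same class, close to $f_0$, has a homoclinic tangency. Passing to $g\circ f_0^{-1}\circ f_\zeta$, we assume that $f_0$ has one.

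All objects now depend on $\zeta$, and jets are taken in the phase variables and $\zeta$, at $\zeta=0$. We take $c=1$ and define contacts for monomial ideals in $\R[t,\zeta]$, using $\zeta$-dependent disks. Lemma \ref{free} keeps its proof if we use the fields $\zeta^jZ_i$, $|j|\le N$. It now prescribes the $N$-jet of $T(\zeta)$, and a linear change $\mathrm{id}+O(|\zeta|^{N+1})$ makes $T(\zeta)$ exactly block-diagonal. Lemma \ref{double} is applied to $f_0$. Lemma \ref{join} keeps its proof for maps $\phi_k(t,\zeta)$, which are composed and inverted in $t$ and satisfy $\phi_k(0,0)=0$.

Let $K=(\zeta_1,\dots,\zeta_\ell)^{m+1}$, and let $\lambda,\gamma$ refer to $\zeta=0$. With $A(\zeta),B(\zeta)$ in real Jordan form, the coefficients of $\lambda^{-k}A_k^k$ and $\gamma^kB_k^{-k}$ modulo $K$ are $O(k^m)$. Any tangency of $f_0$ has contact $(t^2,\zeta_1,\dots,\zeta_\ell)$. We show that $(t^{n+1})+K$ is attainable.

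\textit{Step 1: reaching $(t^2)+K$.} Let $K_1=K_2\oplus\R e$, $e=\zeta^j$, be consecutive terms in a chain of monomial ideals from $(\zeta_1,\dots,\zeta_\ell)$ to $K$. Put $I=(t^2)+K_1$ and $I'=(t^2,te)+K_2$. Then $I=I'\oplus\R e$, and the product of $e$ with any variable lies in $I'$. So, for two orbits with contact $I$, Step 1 of Lemma \ref{order} gives either contact $I'$ or \eqref{obstruction} and \eqref{align}. In the second case, take
$$\phi_k=\alpha_kt+a\gamma^ke,\qquad \phi_k^{-1}=t/\alpha_k+b\lambda^{-k}e,\qquad \alpha_k=-(a/b)(\lambda\gamma)^k .$$
These maps preserve $I'$. Modulo $I'$, we have $s_y\circ\phi_k\equiv s_y(\alpha_kt,\zeta)+a\gamma^ke\,\eta$. The first term is affine in $t$, so its product with $B_k^{-k}$ is $O\big(k^m(\gamma^{-k}+\lambda^k)\big)$. This gives the first limit in \eqref{limits}, and the second is symmetric. We obtain contact $I'$.

The perturbation of Lemma \ref{exact} keeps this contact and makes the tangency quadratic of corank 1. Then $F\equiv t^2Q(t,\zeta)+\kappa te$ modulo $K_2$, with $Q(0,0)\ne0$ and $\kappa\in\R$. The shift $t\mapsto t-\kappa e/(2Q(0,0))$ puts $F$ in $(t^2)+K_2$, so this ideal is attainable.

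\textit{Step 2: from $(t^p)+K$ to $(t^{p+1})+K$, $p\ge2$.} Suppose first that some leading subspace is a plane. We remove the monomials $e=t^p\zeta^j$ one by one, in order of increasing $|j|$. The proof of Lemma \ref{order} applies with $ab<0$, with $\Phi$ given by \eqref{Phi}, and with only $t$ rescaled. The errors in \eqref{top} are exponentially small, so they absorb the factors $O(k^m)$. In the main terms, multiplication by $e$ removes all other dependence on $\zeta$.

Suppose now that both leading subspaces are lines. We repeat the proof of Lemma \ref{order} for $e=t^p$, with coefficients in $\R[\zeta]/K$. Thus $\lambda,\gamma,\xi,\eta,\ba,\bb,a,b,\alpha,\beta,\rho,\sigma$ become functions of $\zeta$. The limits \eqref{spin} hold with $T_k=T$, together with their derivatives in $\zeta$. A perturbation by multiples of $t^p$ makes the leading vectors $\ba(0)$ and $\bb(0)$ non-zero. Hence all the roots in that proof are taken of quantities that do not vanish at $\zeta=0$, and they are smooth in $\zeta$.

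\textit{Step 3.} We have obtained contact $(t^{n+1})+K$. The perturbation of Lemma \ref{exact} keeps it and makes the corank 1 and the order $n$. Then $F\in(t^{n+1})+K$, so $t(\zeta)$ and $F_0,\dots,F_{n-1}$ are $O(|\zeta|^{m+1})$. Adding to $H_1$ small multiples of $t^i\zeta_1^{m+1}$, $i<n$, makes the terms of degree $m+1$ in each $F_i$ non-zero.
\end{demo}

\end{document}
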